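\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\Ug}{U_q\mathfrak{g}}
\newcommand{\Uk}{U_q\mathfrak{k}}
\newcommand{\Ub}{U_q\mathfrak{b}^-}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}_q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

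\title{\bf Berezin transform on quantum Cartan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}\begin{minipage}[t]{4.6in}\small{ABSTRACT: We prove a $q$-analogue of the Unterberger--Upmeier formula for every irreducible Cartan domain, including the two exceptional ones. It describes the $q$-Berezin transform on the whole space of square-integrable functions. We find the exact ranges of the weight parameter in which the transform is bounded and in which it is positive. The proof includes the norm formula for the $q$-weighted Bergman spaces, a Harish-Chandra isomorphism and the Plancherel theorem. We also expand the transform in a convergent power series and express the covariant symbols of the isotypic projections through Koornwinder polynomials.}
\end{minipage}\end{center}

\section{Introduction}

The Berezin transform of a Cartan domain commutes with the automorphisms of the domain, and so it is a function of the invariant differential operators. Unterberger and Upmeier \cite{UU} computed this function for all domains. Quantum Cartan domains were introduced by Sinel'shchikov and Vaksman \cite{SV}, and the same question can be asked about them.

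The quantum disk was studied in \cite{SSV}. Shklyarov and Zhang \cite{SZ} defined the $q$-Berezin transform on the quantum unit ball and diagonalized its restriction to radial functions. They also found its asymptotic expansion and related it to continuous dual $q$-Hahn polynomials. They predicted that these results extend to the other quantum Cartan domains, and named the lack of harmonic analysis in higher rank as the obstacle.

Some of the missing theory has appeared since. Vaksman's book \cite{V} constructs the function spaces for all domains. For the ball of square matrices, a $q$-analogue of the Faraut--Kor\'anyi formula \cite{FK} was proved in \cite{SZ2}, and Bershtein and Kolisnyk \cite{BK} found the radial part of the Plancherel measure. Related earlier results are Kamita's quantum $b$-functions \cite{Ka} and the spherical functions on compact quantum Grassmannians \cite{DS}. We know of no computation of the $q$-Berezin transform on a domain of rank greater than one.

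In this paper we treat all irreducible domains at once. Let $r$ be the rank, $a,b$ the root multiplicities, and $p=2+a(r-1)+b$ the genus. Let $\nu>p-1$ be the weight of the Bergman space and put $t=q^{2\nu}$. We decompose the space $L^2$ of the invariant integral into a direct integral of irreducible modules, parametrized by the points $x$ of the torus $\mathbb{T}^r$ modulo permutations and inversions of coordinates. Our main result, Theorem \ref{main}, says that the $q$-Berezin transform is the multiplication by
\begin{equation}\label{beta}
\beta_t(x)=\prod_{j=1}^r
\frac{(tq^{-a(j-1)},\;tq^{2-2p+a(j-1)};q^2)_\infty}
{(tq^{1-p}x_j,\;tq^{1-p}x_j^{-1};q^2)_\infty}.
\end{equation}
With $x_j=q^{2is_j}$ and $2\rho_j=p-1-a(j-1)$ this reads
$$
\prod_{j=1}^r\frac{\Gamma_{q^2}(\nu-\rho_1+is_j)\,\Gamma_{q^2}(\nu-\rho_1-is_j)}
{\Gamma_{q^2}(\nu-\rho_1+\rho_j)\,\Gamma_{q^2}(\nu-\rho_1-\rho_j)},
$$
which is the formula of \cite{UU} with $\Gamma_{q^2}$ in place of $\Gamma$. Proposition 5.1 of \cite{SZ} is the case of radial functions with $r=1$ and $\nu>p$. After division by a normalizing constant the transform is defined for all real $\nu$. We show that it is bounded exactly when $\nu>(p-1)/2$, and positive exactly when $\nu$ lies in the classical Wallach set.

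The argument of \cite{SZ} starts from an explicit radial part of the Laplacian. We proceed in the opposite direction: we compute eigenvalues of the Berezin transform first and derive the harmonic analysis from them. Section \ref{s2} collects the facts about quantum domains that we use. In Section \ref{s3} we compute the Bergman norms and introduce the transform, with the definitions of \cite{SZ}. In Section \ref{s4} we find its eigenvalues on highest weight vectors, show that its Taylor coefficients generate all invariant operators, and prove the Plancherel theorem. Section \ref{s5} contains the main theorem, the two ranges and the expansion. Section \ref{s6} deals with orthogonal polynomials.

Several steps have classical models. Eigenvalues of the Berezin transform on finite-dimensional spherical modules were found by Zhang \cite{Z1}, and our highest weight vectors are analogues of the nearly holomorphic functions in \cite{Z2}. Engli\v{s} \cite{E} showed that the asymptotic expansion of the classical transform yields generators of the invariant differential operators. The identification of Shimura operators by a vanishing property, which we use in Lemma \ref{shimura}, is an idea of Sahi and Zhang \cite{SaZ}.

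\medskip

We use the following notation. Throughout, $0<q<1$, and $(u_1,\dots,u_k;q^2)_n$ is the usual product of $q$-shifted factorials. If $r=1$ we put $a=2$. For the ball in $\mathbb{C}^n$ one has $p=n+1$, and the parameter $\alpha$ of \cite{SZ} is $\nu-p$. Let $\Lambda$ be the set of partitions with at most $r$ parts. For $\lambda\in\Lambda$ put
$$
(t)_\lambda=\prod_{j=1}^r(tq^{-a(j-1)};q^2)_{\lambda_j},\qquad
x(\lambda)=\big(q^{2\lambda_j+p-1-a(j-1)}\big)_{j=1}^r .
$$
The group of permutations and inversions of $x_1,\dots,x_r$ is denoted by $W$, and the algebra of $W$-invariant Laurent polynomials by $\cA$. Its subspace $\cA_k$ consists of the symmetric polynomials of degree at most $k$ in the variables $x_j+x_j^{-1}$.

\section{Function theory in quantum Cartan domains}\label{s2}

The first two subsections state known results. They can be found in \cite{SV,SV2,SStV} and \cite[Sections 3.3, 3.4]{V}. The third subsection puts the action of the quantum group into the form we need.

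\subsection{Polynomials}

An irreducible Cartan domain is given by a simple complex Lie algebra $\mathfrak g$ and a simple root $\alpha_0$ that has coefficient $1$ in the highest root. This root is long, and we normalize $(\alpha_0,\alpha_0)=2$. The generator $K_i$ of $\Ug$ acts on a weight vector $v$ by $q^{(\alpha_i,\wt v)}$. As usual,
$$
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
$$
The involution is given by $K_i^*=K_i$, $E_0^*=-K_0F_0$, and $E_i^*=K_iF_i$ for $i\ne0$. Let $\Uk$ be generated by all $K_i^{\pm1}$ and by $E_i,F_i$ with $i\neq0$. Let $U^+$ be generated by all $E_i$, and $\Ub$ by all $F_i,K_i^{\pm1}$.

Let $\Phi$ be the set of positive roots that contain $\alpha_0$. Let $\gamma_1,\dots,\gamma_r\in\Phi$ be the strongly orthogonal long roots, listed downwards from the highest root $\gamma_1$. We identify $\lambda\in\Lambda$ with the weight $\sum\lambda_j\gamma_j$. The half-sums $\rho,\rho_{\mathfrak k}$ of positive roots of $\mathfrak g,\mathfrak k$ satisfy
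$$
(\rho,\gamma_j)=p-1-a(j-1),\qquad (2\rho-2\rho_{\mathfrak k},\alpha)=p\quad(\alpha\in\Phi).
$$
Put $\omega(\lambda)=(\lambda,\lambda+2\rho_{\mathfrak k})$. Then
\begin{equation}\label{omega}
\omega(\gamma_1)=\omega(-\alpha_0)=p,\qquad
\omega(\mu+\gamma_j)-\omega(\mu)=p+4\mu_j-2a(j-1).
\end{equation}

We also need the classical identity
$$
\sum_{\alpha\in\Phi}u^{(\rho,\alpha)}=\sum_{j=1}^r\frac{u^{1+a(j-1)/2}-u^{p-a(j-1)/2}}{1-u}.
$$
It is read off from the root tables. With $[n]=(1-u^n)/(1-u)$, both sides equal
$$
u[r][r+b],\quad u\tbinom n2_u,\quad u\tbinom{r+1}2_{\sqrt u},\quad u[n-1]+u^{n/2}
$$
for $\mathfrak{su}_{r,r+b}$, $\mathfrak{so}^*_{2n}$, $\mathfrak{sp}_{2r}(\mathbb R)$, $\mathfrak{so}_{2,n}$, and $u[8](1+u^3)$, $u[9](1+u^4+u^8)$ for the two exceptional domains. Comparing logarithms, with $u=q^{-2k}$ in the coefficient of $t^k$, we obtain
\begin{equation}\label{C}
C(t):=\prod_{\alpha\in\Phi}\big(1-tq^{-2(\rho,\alpha)}\big)
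=\prod_{j=1}^r\frac{(tq^{2-2p+a(j-1)};q^2)_\infty}{(tq^{-a(j-1)};q^2)_\infty}.
\end{equation}
The smallest zero of $C$ is $q^{2p-2}$.

Direct sums of finite-dimensional weight $\Uk$-modules have two braidings, $\check R$ and $\check R^-_{M,M'}=(\check R_{M',M})^{-1}$. We choose them so that
\begin{equation}\label{braid}
\begin{aligned}
\check R(v\otimes w)&=q^{(\wt v,\wt w)}\,w\otimes v&&\text{if $v$ is a lowest vector},\\
\check R^-(v\otimes w)&=q^{-(\wt v,\wt w)}\,w\otimes v&&\text{if $v$ is a highest vector}.
\end{aligned}
\end{equation}
Take a tensor product of simple modules with highest weights $\eta_1,\dots,\eta_k$. By Drinfeld's formula, the full twist braid formed with $\check R$ acts on its isotypic component of highest weight $\eta$ by
\begin{equation}\label{twist}
q^{\omega(\eta)-\omega(\eta_1)-\dots-\omega(\eta_k)}.
\end{equation}
For $k=2$ the full twist is $\check R\check R$. We also use an elementary property of Hopf algebras with invertible antipode:
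\begin{equation}\label{gen}
\parbox{0.82\textwidth}{if $v$ generates a module $M$, then $v\otimes M'$ generates $M\otimes M'$, and $M'\otimes v$ generates $M'\otimes M$.}
\end{equation}

The algebra of holomorphic polynomials $\cP=\mathbb C[\mathfrak p^-]_q=\bigoplus_k\cP^k$ is a graded $\Ug$-module algebra, with multiplication denoted by $\sm$. It is dual to the generalized Verma module of highest weight $0$, so only the constants are killed by all $F_i$. It has the Hua--Schmid decomposition
$$
\cP^k=\bigoplus_{\lambda\in\Lambda,\ |\lambda|=k}\cP_\lambda ,
$$
where $\cP_\lambda$ is a simple $\Uk$-module with a highest vector $\psi_\lambda$ of weight $\lambda$. The character of $\cP$ is that of a polynomial algebra whose generators have weights $\Phi$. The algebra $\cP$ is generated by $V=\cP^1$. Its defining relations form the spectral subspace of $\check R$ in $V\otimes V$ that corresponds to the negative eigenvalues \cite[Section V]{SStV}. Let $z\in V$ be the lowest vector with $F_0z=q^{1/2}$. Its weight is $\alpha_0$.

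\subsection{Finite functions, distributions and the invariant integral}

The $\Ug$-module $*$-algebra of all polynomials is $\cP\cdot\cP^*$. Its commutation relations are given by the universal $R$-matrix, and they include
$$
z^*z=q^2zz^*+1-q^2 .
$$
This module $*$-algebra is extended by a $\Uk$-invariant element $f_0=f_0^2=f_0^*$ such that $f_0V=0$ and
\begin{equation}\label{f0}
E_0f_0=-\frac{q^{1/2}}{1-q^2}\,zf_0,\qquad F_0f_0=-\frac{q^{5/2}}{1-q^2}\,f_0z^* .
\end{equation}
The ideal $\cD=\cP f_0\cP^*$ is the algebra of finite functions. By \cite[3.4.5]{V},
\begin{equation}\label{ind}
\Ug\otimes_{\Uk}\mathbb C\simeq\cD,\qquad \xi\otimes1\mapsto\xi f_0 .
\end{equation}

The Fock representation acts in $\cP\simeq\cP f_0$. It is a $*$-representation for a positive definite $\Uk$-invariant scalar product $(\cdot,\cdot)_0$ with $(1,1)_0=1$. We identify functions with their operators in this space, so $g\in\cP$ is identified with left multiplication by $g$. We write $X[g]$ for the value of an operator $X$ at $g$, and $Xg$ for the product of operators.

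Fix a basis of weight vectors in $\cP$. Then $\cD$ consists of the matrices with finitely many non-zero entries, and the space $\cD'$ of distributions consists of all matrices. The action of $\Ug$ extends to $\cD'$ by continuity for entrywise convergence. Its restriction to $\Uk$ is the adjoint action. Let $\cB\subset\cD'$ be the span of the weight vectors. It is a $*$-algebra of operators in $\cP$ and contains $\cD$, $\cP$ and $\cP^*$.

Let $\sk$ be the operator $g\mapsto q^{-2(\rho,\wt g)}g$ in $\cP$. The invariant integral and its scalar product are
$$
\int f=\tr(f\sk),\qquad (f,g)=\int g^*f .
$$
We have $(\xi f,g)=(f,\xi^*g)$ for $\xi\in\Ug$, and here one of $f,g$ may be a distribution. Let $L^2\subset\cD'$ be the completion of $\cD$.

Functions invariant under $\Uk$ are called radial. The projections $f_\lambda$ onto $\cP_\lambda$ form an orthogonal basis of the radial finite functions. The orthogonal projection of $\cD$ onto the radial functions is denoted by $f\mapsto f^\natural$. Put
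$$
d_\lambda=\int f_\lambda,\qquad 1_k=\sum_{|\lambda|=k}f_\lambda,\qquad t^N=\sum_{k\ge0}t^k1_k .
$$
For the ball, $t^N$ is the function $y^\nu$ of \cite{SZ}. The character of $\cP$ gives $\tr(t^N\sk)=1/C(t)$.

\subsection{The noncompact generators}

Define
$$
\sE_tX=zX-tK_0(X)z,\qquad \sD X=z^*X-K_0(X)z^* .
$$
Then
\begin{equation}\label{leib}
\sE_t(XY)=\sE_1(X)Y+K_0(X)\sE_t(Y),\qquad \sD(XY)=\sD(X)Y+K_0(X)\sD(Y).
\end{equation}
Formulas like the following ones were used for the ball in \cite{KW}.

\begin{lemma}\label{inner}
On polynomials, finite functions and distributions,
$$
E_0=-\frac{q^{1/2}}{1-q^2}\,\sE_1,\qquad F_0K_0=\frac{q^{5/2}}{1-q^2}\,\sD .
$$
\end{lemma}

\pf All four operators obey the same twisted Leibniz rule. The formulas hold at $f_0$ by (\ref{f0}), and the involution interchanges them. So it is enough to prove both on $\cP$.

The second formula holds at $z$. For $i\ne0$ we have $E_iz^*=0$, so each of its two sides $\delta$ satisfies $E_i\delta=q^{-(\alpha_i,\alpha_0)}\delta E_i$. Hence the formula holds on $V$, and then on $\cP$.

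On $\cP$, the Leibniz rule for $F_i$ gives $[F_i,\sE_1]=\delta_{i0}\,q^{1/2}(K_0^{-1}-K_0)$. Therefore the difference $\delta$ of the two sides of the first formula commutes with all $F_i$. By induction on the height of $\wt g$, the element $\delta g$ is killed by all $F_i$. It has positive degree, so it is zero.
\epf

In particular $\sD g\in\cP$ for $g\in\cP$. Evaluating this operator at $1$ gives
\begin{equation}\label{Dg}
\sD g=z^*[g],\qquad g\in\cP .
\end{equation}
Put $\cD_k=\cP^{\le k}f_0\cP^*$. This space is stable under $\Uk$ and $\Ub$, and $E_0\cD_k\subset\cD_{k+1}$.

\begin{lemma}\label{cyclic}
i) The vector $1\in\cP$ is cyclic for the operators $z$ and $E_i$, $i\ne0$. Equivalently, $\cP f_0=U^+f_0$.

ii) The $\Ub$-module $\cD_k$ is generated by $\cP^{\le k}f_0$.
\end{lemma}

\pf By (\ref{gen}), the $E_i$ with $i\neq0$ generate $\cP^{k+1}$ from $z\cP^k$. Since $\sE_1(gf_0)=zgf_0$, this gives i). Applying the involution, we get $f_0\cP^*=\Ub f_0$. Now ii) follows from (\ref{gen}) for the $\Ub$-module $\cP^{\le k}\otimes f_0\cP^*$.
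\epf

\section{$q$-Berezin transform}\label{s3}

In this section we compute the norms in the weighted Bergman spaces. We then define the Berezin transform and find its values on $\cP f_0$.

\subsection{$q$-Weighted Bergman spaces}

At first let $t$ be a formal real variable. For $X,Y\in\cB$ put
$$
(X,Y)_t=C(t)\tr(Y^*X\,t^N\sk)\in\mathbb C[[t]].
$$
This form is $\Uk$-invariant, and $(1,1)_t=1$. Its constant term on $\cP$ is the Fock scalar product.

\begin{lemma}\label{adj}
$(\sE_tX,Y)_t=(X,\sD Y)_t$.
\end{lemma}

\pf We may assume that $X,Y$ are weight vectors with $\wt Y=\wt X+\alpha_0$. Then $K_0X=cX$ and $K_0Y=q^2cY$ for some $c>0$. Clearly $(zX,Y)_t=(X,z^*Y)_t$. Since $t^N\sk z=tq^{-2}z\,t^N\sk$, we also have
$$
q^2c\,\tr(zY^*X\,t^N\sk)=tc\,\tr(Y^*Xz\,t^N\sk).
$$
Each coefficient here is a trace in a finite-dimensional space, so the cyclic permutation is legitimate.
\epf

\begin{proposition}\label{norm}
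The spaces $\cP_\lambda$ are pairwise orthogonal, and
$$
(f,g)_t=(f,g)_0/(t)_\lambda\qquad\text{for } f,g\in\cP_\lambda .
$$
\end{proposition}

\pf By Schur's lemma the spaces are orthogonal, and on $\cP_\lambda$ we have $(f,g)_t=(f,g)_0/c_\lambda$ with $c_\lambda\in1+t\,\mathbb R[[t]]$. For $f\in\cP_\mu$ and $g\in\cP_\lambda$, Lemma \ref{adj} and (\ref{Dg}) give
$$
(zf-tK_0(f)z,\,g)_0=\frac{c_\lambda}{c_\mu}\,(zf,g)_0 .
$$
Let $\pr_\lambda$ be the projection onto $\cP_\lambda$. By (\ref{braid}) and (\ref{gen}),
\begin{equation}\label{edge}
\pr_\lambda\,(\sm-t\,\sm\check R)=\frac{c_\lambda}{c_\mu}\,\pr_\lambda\,\sm\qquad\text{on }V\otimes\cP_\mu .
\end{equation}

Write $\mu\nearrow\lambda$ if $\pr_\lambda(V\cP_\mu)\ne0$. Every $\lambda\ne0$ has such a predecessor $\mu$. The difference $\lambda-\mu$ is then a root in $\Phi$ and an integral combination of the orthogonal long roots $\gamma_i$. So it equals some $\gamma_j$. By (\ref{edge}), there is a real number $\kappa=\kappa_{\mu\lambda}$ with
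$$
c_\lambda=(1-\kappa t)\,c_\mu,\qquad \pr_\lambda\,\sm\check R=\kappa\,\pr_\lambda\,\sm\quad\text{on }V\otimes\cP_\mu .
$$
It remains to prove that
\begin{equation}\label{kappa}
\kappa=q^{2\mu_j-a(j-1)}.
\end{equation}

By induction, $c_\lambda$ is a polynomial of degree at most $|\lambda|$. Let $h_\lambda$ be its coefficient of $(-t)^{|\lambda|}$, so that $h_\lambda=\kappa_{\mu\lambda}h_\mu$. Let $h$ be the operator equal to $h_\lambda$ on $\cP_\lambda$. Then (\ref{edge}) gives $\sm\check R(1\otimes h)=h\,\sm$ on $V\otimes\cP$. Define the half twist in $V^{\otimes k}$ by
$$
\Theta_1=1,\qquad \Theta_k=\check R_{V,V^{\otimes(k-1)}}(1\otimes\Theta_{k-1}),
$$
and let $\sm_k:V^{\otimes k}\to\cP^k$ be the product. Naturality of $\check R$ and induction yield
$$
\sm_k\Theta_k=\sm\check R(1\otimes\sm_{k-1}\Theta_{k-1})=\sm\check R(1\otimes h\,\sm_{k-1})=h\,\sm_k .
$$
The square of $\Theta_k$ is the full twist. Hence $h_\lambda^2=q^{\omega(\lambda)-p|\lambda|}$ by (\ref{twist}).

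To find the sign of $h_\lambda$, we let $q$ vary. The operator $\check R$ in $V\otimes V$ can be realized in a fixed vector space so that it depends continuously on $q\in(0,1]$ and is the flip at $q=1$. Its negative spectral subspace $\mathcal L$ then depends continuously on $q$. The space $\ker\sm_k=\sum_iV^{\otimes i}\otimes\mathcal L\otimes V^{\otimes(k-2-i)}$ has constant dimension on $(0,1]$, so it depends continuously on $q$ too. The same is thus true of the operator induced by $\Theta_k$ in the quotient. This operator has real non-zero eigenvalues $h_\lambda$ and is the identity at $q=1$. Therefore $h_\lambda>0$, and
$$
\kappa=h_\lambda/h_\mu=q^{(\omega(\lambda)-\omega(\mu)-p)/2}.
$$
By (\ref{omega}), this is (\ref{kappa}).
\epf

\noindent{\bf Remark.} Positivity of $h$ is a form of the commutativity of quantum symmetric algebras studied in \cite{CT}.

\medskip

The Bergman projection $\Pi:\cB\to\cP\otimes\mathbb C[[t]]$ is defined by $(\Pi X,g)_t=(X,g)_t$ for all $g\in\cP$. It commutes with $\Uk$. It also commutes with $\sE_t$ and $\sD$, because these are adjoint to each other and both preserve holomorphic polynomials.

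Now let $t>0$ be a number. The total mass $\tr(t^N\sk)$ is finite exactly when $t<q^{2p-2}$, that is, when $\nu>p-1$. The polynomials $C(t)$ and $(t)_\lambda$ have no zeros in the disk $|t|<q^{2p-2}$. So in this range the series defining $(f,g)_t$ converge for $f,g\in\cP$. The $q$-weighted Bergman space is the completion of $\cP$ in this scalar product. The statements above hold on $\cP+\cD$ for these numerical values of $t$.

\subsection{Toeplitz operators and covariant symbols}

Let $0<t<q^{2p-2}$. The Toeplitz operator with symbol $f\in\cD$ is $T_f:g\mapsto\Pi(fg)$, $g\in\cP$. Its matrix has finitely many non-zero entries, since $fg=0$ and $g^*f=0$ for homogeneous $g$ of large degree. Its adjoint in the Bergman space is $T_f^*=T_{f^*}$. Put $\Tr T=C(t)^{-1}\tr(T\sk)$. Following \cite{SZ}, we define the covariant symbol $\sigma(T)\in\cD'$ and the $q$-Berezin transform $B_t:\cD\to\cD'$ by
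$$
\int\sigma(T)f=\Tr(TT_f),\qquad B_tf=\sigma(T_f)\qquad(f\in\cD).
$$
In \cite{SZ} the integral and the trace carry a common extra factor, which does not affect $B_t$. Since $(X,g)=\int X\,\sk g^*\sk^{-1}$ and $f\mapsto T_f$ preserves weights,
\begin{equation}\label{form}
(B_tf,g)=\Tr(T_g^*T_f).
\end{equation}

Let $\cE=\operatorname{End}_{\Ug}\cD$ be the algebra of invariant operators. By (\ref{ind}), the map $A\mapsto Af_0$ is a bijection of $\cE$ onto the radial finite functions. Define $A_k\in\cE$ by $A_kf_0=1_k$, and put
$$
A(t)=\sum_{k\ge0}t^kA_k .
$$
The expression $(A(t)\xi f_0,g)=(t^N,\xi^*g)$ is a polynomial in $t$. So $A(t)$ is a morphism $\cD\to\cD'$ for every $t\in\mathbb C$.

\begin{proposition}\label{BA}
i) $B_t=C(t)A(t)$, and $\Tr T_f=\int f$ for $f\in\cD$.

ii) The operators $A_k$ are symmetric.

iii) $A(t)(gf_0)=(t)_\lambda\,g\,t^N$ for $g\in\cP_\lambda$.
\end{proposition}

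\pf The map $f\mapsto T_f$ commutes with $\Uk$. Applying $\Pi$ to (\ref{leib}), we get
$$
T_{\sE_1f}=\sE_tT_f-K_0(T_f)\sE_t,\qquad T_{\sD f}=\sD T_f-K_0(T_f)\sD .
$$
The operators $\sE_t,\sD$ in the Bergman space are mutually adjoint and have weights $\pm\alpha_0$. Repeat the computation of Lemma \ref{adj} with them in place of $z,z^*$ and with $\sk$ in place of $t^N\sk$. It shows that the two operations on the right-hand sides are adjoint for the form $\Tr(T_2^*T_1)$. By Lemma \ref{inner}, the form (\ref{form}) is $\Ug$-invariant, so $B_t$ is a morphism. Taking $T_2=\mathrm{id}$ shows that $f\mapsto\Tr T_f$ is an invariant functional.

It now suffices to check i) at $f_0$. The operator $T_{f_0}$ is $C(t)$ times the projection onto the constants. Hence $\Tr T_{f_0}=1$ and
$$
\Tr(T_{f_0}T_f)=(T_f1,1)_t=C(t)\int t^Nf .
$$
This means that $B_tf_0=C(t)t^N$. Part ii) follows because (\ref{form}) is Hermitian for all $t$ in an interval.

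For iii), let $\Gamma$ act on $\cP_\lambda$ by $(t)_\lambda$. Proposition \ref{norm} says that $(\Gamma g,v)_t=(g,v)_0$ for $g,v\in\cP$. Thus
$$
(\sE_t\Gamma g,v)_t=(g,\sD v)_0=(zg,v)_0=(\Gamma(zg),v)_t ,
$$
so $\sE_t\Gamma g=\Gamma(zg)$. Also $\sE_1(gt^N)=\sE_t(g)t^N$. Consequently the map $gf_0\mapsto(\Gamma g)t^N$ commutes with $U^+$. It agrees with $A(t)$ at $f_0$, and hence on $\cP f_0$ by Lemma \ref{cyclic}.
\epf

\section{Invariant operators and the $q$-spherical transform}\label{s4}

Here we determine the algebra $\cE$ and its spectral decomposition. The central object is the function
\begin{equation}\label{G}
G(t;x)=\frac{\beta_t(x)}{C(t)}
=\prod_{j=1}^r\frac{(tq^{-a(j-1)};q^2)_\infty^2}{(tq^{1-p}x_j,\;tq^{1-p}x_j^{-1};q^2)_\infty}
=\sum_{k\ge0}t^kG_k(x);
\end{equation}
the second equality is (\ref{C}). For $|t|<q^{p-1}$ the series converges absolutely and uniformly on $\mathbb T^r$. The coefficient of $t^k$ in $\log G$ is a constant plus a non-zero multiple of $\sum_j(x_j^k+x_j^{-k})$. Hence $G_k\in\cA_k$, and
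\begin{equation}\label{span}
\cA_k=\operatorname{span}\{G_{k_1}\cdots G_{k_l}\;:\;k_1+\dots+k_l\le k\}.
\end{equation}

\subsection{Harish-Chandra isomorphism}

For $\lambda\in\Lambda$ define $u_\lambda\in\cB$ by
$$
u_\lambda[g]=q^{-(\lambda,\wt g)}\,g\,\psi_\lambda .
$$
Let $e_0=z$, and $e_i=E_i$ for $i\neq0$, as operators in $\cP$. A distribution $X$ of weight $\lambda$ is killed by all $E_i$ if and only if $e_iX=q^{(\lambda,\alpha_i)}Xe_i$ for all $i$. The operator $u_\lambda$ satisfies these relations. Any solution $X$ is determined by $X[1]$, by Lemma \ref{cyclic}. Moreover $X[1]$ has weight $\lambda$ and is killed by the $E_i$ with $i\ne0$, so it is a multiple of $\psi_\lambda$. Thus $X$ is a multiple of $u_\lambda$.

Equivalently, $\ell_\lambda=(\,\cdot\,,u_\lambda)$ is, up to a factor, the only functional on $\cD$ that vanishes on $\sum_iF_i\cD$ and on all weights other than $\lambda$. Hence
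$$
\ell_\lambda\circ A=\chi_\lambda(A)\,\ell_\lambda,\qquad A\in\cE,
$$
for a homomorphism $\chi_\lambda:\cE\to\mathbb C$.

\begin{proposition}\label{eigen}
$\chi_\lambda(A_k)=G_k(x(\lambda))$ for all $\lambda\in\Lambda$ and $k\ge0$.
\end{proposition}

We postpone the proof to subsection \ref{proof}. It uses none of the results in between.

\begin{proposition}\label{HC}
There is an isomorphism of algebras $\cE\to\cA$, $A\mapsto\widehat A$, such that $\chi_\lambda(A)=\widehat A(x(\lambda))$. It maps $A_k$ to $G_k$, and $\cE_k=\{A\in\cE:Af_0\in\cD_k\}$ onto $\cA_k$.
\end{proposition}

\pf Let $A\in\cE_l$. By Lemma \ref{cyclic}, the space $\cP^{\le k}f_0$ is obtained from $f_0$ by words in the $E_i$ that contain $E_0$ at most $k$ times. So $A$ maps this space into $\cD_{k+l}$, and by the same lemma $A\cD_k\subset\cD_{k+l}$. Therefore $\cE_l\cE_k\subset\cE_{k+l}$.

The points $x(\lambda)$ are Zariski dense, so we may regard $\cA$ as an algebra of functions on $\Lambda$. Consider the homomorphism that sends $A$ to the function $\lambda\mapsto\chi_\lambda(A)$. By Proposition \ref{eigen} and (\ref{span}), the image of $\cE_k$ contains $\cA_k$. Both $\cE_k$ and $\cA_k$ have dimension $\#\{\lambda\in\Lambda:|\lambda|\le k\}$. So $\cE_k$ is mapped bijectively onto $\cA_k$.
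\epf

Thus $\cE$ is commutative and is generated by the symmetric operators $A_k$, whose images $G_k$ are real on $\mathbb T^r$. It follows that each $A\in\cE$ has an adjoint in $\cE$, and that taking adjoints corresponds to complex conjugation on $\mathbb T^r$.

We define the $q$-spherical transform of radial finite functions by
$$
\cF(Af_0)=\widehat A .
$$
Since $\ell_0$ is a multiple of the integral, $\cF f(x(0))=\int f$.

\subsection{Radial Plancherel formula}

We first state the facts about special functions that we use. They concern Koornwinder's weight with bases $(q^2,q^a)$ and parameters
\begin{equation}\label{par}
(q^{1+b},\;q^{1+b},\;tq^{1-p},\;0),\qquad 0\le t<q^{p-1}.
\end{equation}
Let $dx$ be the Haar probability measure on $\mathbb T^r$. Define the probability measure
$$
dw_t=\frac1{Z_t}\left|\prod_{j}\frac{(x_j^2;q^2)_\infty}{(q^{1+b}x_j,q^{1+b}x_j,tq^{1-p}x_j;q^2)_\infty}
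\prod_{i<j}\frac{(x_ix_j,\,x_i/x_j;q^2)_\infty}{(q^ax_ix_j,\,q^ax_i/x_j;q^2)_\infty}\right|^2dx .
$$
Call an element of $\cA$ $\lambda$-triangular if it is the $W$-orbit sum of $x^\lambda$ plus a combination of orbit sums that are lower in the dominance order.

\medskip

(K1) Gustafson's integral \cite{Gu} gives
$$
Z_t=2^rr!\prod_{j=1}^r\frac{(q^a;q^2)_\infty}{(q^2,\,q^{aj},\,q^{2+2b+a(j-1)};q^2)_\infty\,(tq^{-a(j-1)};q^2)^2_\infty}.
$$
In particular $dw_t=G(t;x)\,dw_0$.

(K2) The Koornwinder polynomials $Q_\lambda(x;t)$ with parameters (\ref{par}) are $\lambda$-triangular and pairwise orthogonal for $dw_t$ \cite{Ko}.

(K3) Okounkov's interpolation polynomials $I_\lambda=\bar P^*_\lambda(x;q^2,q^a,q^{1+b})$ are $\lambda$-triangular. They satisfy $I_\lambda(x(\lambda))\ne0$, and $I_\lambda(x(\mu))=0$ unless $\mu\supset\lambda$; see \cite{Ok} and \cite[Section 3]{R}. Consequently, an element of $\cA_{|\lambda|}$ that vanishes at all $x(\mu)$ with $|\mu|\le|\lambda|$, $\mu\ne\lambda$, is a multiple of $I_\lambda$.

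(K4) Rains's generalization of Kadell's integral \cite[Section 5]{R} evaluates $\int I_\lambda\,dw_t$ as a product. We need only its dependence on $t$:
$$
\int I_\lambda\,dw_t=(t)_\lambda\int I_\lambda\,dw_0 .
$$

The next lemma gives the counterpart of (K4) for the functional $\tau(\widehat A)=(Af_0,f_0)$ on $\cA$. Note that
\begin{equation}\label{tau}
(Af_0,A'f_0)=\tau\big(\widehat A\;\overline{\widehat{A'}}\big),\qquad A,A'\in\cE .
\end{equation}

\begin{lemma}\label{shimura}
For every $\lambda\in\Lambda$:

i) $\sum_kt^k\,\tau(G_kI_\lambda)=(t)_\lambda\,\tau(I_\lambda)$;

ii) modulo $\cA_{|\lambda|-1}$, the polynomial $\cF f_\lambda$ is a non-zero multiple of $I_\lambda$.
\end{lemma}

\pf Choose $\xi\in U^+$ with $\xi f_0=\psi_\lambda f_0$, and put $s=(\xi^*\xi f_0)^\natural$. Let $S\in\cE$ be the operator with $Sf_0=s$; it is a $q$-analogue of a Shimura operator. For $A\in\cE$,
\begin{equation}\label{s}
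(Af_0,s)=(A(\psi_\lambda f_0),\psi_\lambda f_0).
\end{equation}
Taking $A=1$ shows that $s\ne0$. The space $(\cP_\lambda+\cP^{<|\lambda|})f_0\cP^*$ is stable under $\Ub$ and $\Uk$, so it contains $s$. Thus
\begin{equation}\label{tri}
s\in\mathbb Cf_\lambda+\operatorname{span}\{f_\mu:|\mu|<|\lambda|\},
\end{equation}
and $\widehat S\in\cA_{|\lambda|}$.

Let $\mu\ne\lambda$ and $|\mu|\le|\lambda|$. The simple $\Ug$-module $L(\mu)$ is finite-dimensional and has a non-zero $\Uk$-invariant vector. This is the Cartan--Helgason theorem, which applies because characters do not depend on $q$. By (\ref{ind}) there is a surjective morphism $\pi:\cD\to L(\mu)$.

Grade $L(\mu)$ by the coefficient of $\alpha_0$ in the weights. The top degree is $|\mu|$, and the top component is the simple $\Uk$-module of highest weight $\mu$. So $L(\mu)$ has no $\Uk$-highest vector of weight $\lambda$. Hence $\pi(\psi_\lambda f_0)=0$, which gives $\pi(s)=0$ and $\pi S=0$. The highest weight coordinate of $\pi$ is a non-zero multiple of $\ell_\mu$. Therefore $\widehat S(x(\mu))=0$.

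By (K3), $\widehat S$ is a non-zero multiple of $I_\lambda$. Together with (\ref{tri}), this proves ii). Finally, (\ref{s}) and Proposition \ref{BA} iii) give
$$
(A(t)f_0,s)=(t)_\lambda\,(\psi_\lambda t^N,\psi_\lambda f_0)=(t)_\lambda\,(\psi_\lambda f_0,\psi_\lambda f_0)=(t)_\lambda\,(f_0,s).
$$
By (\ref{tau}), this is i).
\epf

\begin{proposition}\label{radial}
The transform $\cF$ extends to a unitary operator from the radial part of $L^2$ onto $L^2(\mathbb T^r/W,dw_0)$, and
\begin{equation}\label{Ff}
\cF f_\lambda=d_\lambda\,\frac{Q_\lambda(x;0)}{Q_\lambda(x(0);0)} .
\end{equation}
\end{proposition}

\pf By (K1) and (K4), the functional $\int\cdot\,dw_0$ satisfies the same relations as $\tau$ does in Lemma \ref{shimura} i). These relations express the value of a functional at $G_kI_\lambda$ through its value at $I_\lambda$. By (\ref{span}), $\cA_n$ is spanned by $1$ and the products $G_kI_\lambda$ with $k\ge1$ and $k+|\lambda|\le n$. Both functionals equal $1$ at $1$, so they coincide on $\cA_n$ by induction on $n$. Now (\ref{tau}) shows that $\cF$ is isometric. Its image $\cA$ is dense.

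Order $\Lambda$ first by $|\lambda|$ and then lexicographically. The families $\cF f_\lambda$ and $Q_\lambda(x;0)$ are both orthogonal for $dw_0$. In this order both are triangular with respect to the orbit sums, by Lemma \ref{shimura} ii) and (K2). So they are proportional term by term. The factor is fixed by $\cF f_\lambda(x(0))=d_\lambda>0$.
\epf

In other words, $\cF f(x)=\int f\phi_x$, where the spherical function $\phi_x$ takes the value $Q_\lambda(x;0)/Q_\lambda(x(0);0)$ on $\cP_\lambda$. These values are multivariable Al-Salam--Chihara polynomials.

\subsection{Decomposition of the whole space $L^2$}

\begin{theorem}\label{planch}
There are pairwise non-isomorphic simple unitarizable $\Ug$-modules $H_x$, $x\in\mathbb T^r/W$, and surjective morphisms $\cD\to H_x$ that define a unitary isomorphism
\begin{equation}\label{dint}
L^2\simeq\int^\oplus_{\mathbb T^r/W}\overline{H_x}\;dw_0(x).
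\end{equation}
It takes each $A\in\cE$ to the multiplication by $\widehat A(x)$. In particular, $A$ is bounded and $\|A\|=\max_{\mathbb T^r}|\widehat A|$.
\end{theorem}

\pf Let $f=\xi f_0$ and $g$ be finite functions. Then $(Af,g)=(Af_0,(\xi^*g)^\natural)$. By Proposition \ref{radial}, there is an element $\langle f,g\rangle\in\cA$ such that
\begin{equation}\label{dens}
(Af,g)=\int\widehat A\,\langle f,g\rangle\,dw_0\qquad\text{for all }A\in\cE .
\end{equation}
It is unique, since $dw_0$ has full support and $\cA$ is dense in $C(\mathbb T^r/W)$. By uniqueness, $\langle\cdot,\cdot\rangle$ is sesquilinear and
$$
\langle\eta f,g\rangle=\langle f,\eta^*g\rangle\quad(\eta\in\Ug),\qquad
\langle Af,g\rangle=\widehat A\,\langle f,g\rangle,\qquad\langle f_0,f_0\rangle=1 .
$$
Moreover $\int|\widehat A|^2\langle f,f\rangle\,dw_0=\|Af\|^2\ge0$ for all $A$. By density, $\langle f,f\rangle\ge0$ on $\mathbb T^r$.

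Let $H_x$ be the quotient of $\cD$ by the kernel of the form $\langle\cdot,\cdot\rangle(x)$. It is a unitarizable module, and $A$ acts in it by $\widehat A(x)$. The sections defined by finite functions give the field $\overline{H_x}$ its measurable structure. By (\ref{dens}) we obtain an isometry of $L^2$ into the direct integral. These sections span a dense subspace in each fibre and are stable under multiplication by $\cA$. So the isometry is onto.

Every radial finite function has the form $Af_0$. Hence the $\Uk$-invariants of $H_x$ are the multiples of the image of $f_0$. If $v\in H_x$ is non-zero, it is not orthogonal to some $\eta f_0$. Then $\eta^*v$ has a non-zero invariant component, so $v$ generates $H_x$. Thus $H_x$ is simple. By (\ref{ind}), the space $\operatorname{Hom}_{\Ug}(\cD,H_x)$ is one-dimensional. The algebra $\cE$ acts in it by $A\mapsto\widehat A(x)$, so $H_x$ determines $x$ modulo $W$.
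\epf

\subsection{Proof of Proposition \ref{eigen}}\label{proof}

In this subsection $t$ is a formal variable. For $f\in\cP$ define $u(f)\in\cB$ by
$$
u(f)[g]=\sm\check R^-(f\otimes g).
$$
The map $u:\cP\to\cB$ commutes with $\Uk$, and $u(\psi_\lambda)=u_\lambda$ by (\ref{braid}). By Schur's lemma, $\Pi u(f)=\varepsilon_\lambda f$ for $f\in\cP_\lambda$, with $\varepsilon_\lambda\in\mathbb C[[t]]$ and $\varepsilon_0=1$. We shall find a recurrence for $\varepsilon_\lambda$.

The subspace $V^*=\{v^*:v\in V\}$ of $\cB$ is a simple $\Uk$-module with highest vector $z^*$. For $w\in V^*$ and $f\in\cP$ put
$$
\ev(w\otimes f)=w[f],\qquad J(w\otimes f)=w\,u(f),\qquad J'(f\otimes w)=u(f)\,w .
$$
These three maps are morphisms of $\Uk$-modules.

\begin{lemma}\label{comm}
$J=J'\check R+u\circ\ev$ on $V^*\otimes\cP$.
\end{lemma}

\pf On $V^*\otimes\cP\otimes\cP$ we have
$$
\ev(1\otimes\sm)=\sm(\ev\otimes1)+\sm(1\otimes\ev)(\check R^-\otimes1).
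$$
Indeed, on $z^*\otimes\cP\otimes\cP$ this is the Leibniz rule (\ref{leib}) for $\sD$, by (\ref{Dg}) and (\ref{braid}). It extends to the whole space by (\ref{gen}). Compose it on the right with $1\otimes\check R^-$. The hexagon identities give
$$
1\otimes\check R^-=\check R^-_{\cP,\,V^*\otimes\cP}\,(\check R\otimes1),\qquad
(\check R^-\otimes1)(1\otimes\check R^-)=\check R^-_{V^*\otimes\cP,\,\cP}\,.
$$
Moving $\ev$ through these braidings by naturality, we get
$$
\ev(1\otimes\sm\check R^-)=\sm\check R^-(1\otimes\ev)(\check R\otimes1)+\sm\check R^-(\ev\otimes1).
$$
This is the required identity, with all operators evaluated at the third tensor factor.
\epf

\begin{lemma}\label{eps}
$\varepsilon_\lambda=\beta_t(x(\lambda))$.
\end{lemma}

\pf Let $\mu\nearrow\lambda=\mu+\gamma_j$, and let $\kappa$ be given by (\ref{kappa}). Let $M$ be the isotypic component of highest weight $\mu$ in $V^*\otimes\cP_\lambda$. The maps $\ev$ and $\Pi J$ take $M$ to the $\mu$-component of $\cP$, and $\ev|_M\ne0$ because $\mu\nearrow\lambda$. For $v\in V$, $f\in\cP_\lambda$ and $g\in\cP_\mu$, Proposition \ref{norm} gives
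$$
(v^*u(f),g)_t=(u(f),vg)_t=\varepsilon_\lambda(f,vg)_t=\varepsilon_\lambda\,\frac{(t)_\mu}{(t)_\lambda}\,(v^*[f],g)_t .
$$
Therefore
\begin{equation}\label{r1}
\Pi J=\frac{\varepsilon_\lambda}{1-\kappa t}\,\ev\qquad\text{on }M .
\end{equation}
Next, $(J-J'\check R^-)(z^*\otimes f)=\sD u(f)$ by (\ref{braid}). Since $\Pi$ commutes with $\sD$, it follows from (\ref{Dg}) and (\ref{gen}) that
\begin{equation}\label{r2}
\Pi(J-J'\check R^-)=\varepsilon_\lambda\,\ev\qquad\text{on }V^*\otimes\cP_\lambda .
\end{equation}
By (\ref{twist}) and (\ref{omega}), on $M$ we have $\check R^-=\theta\check R$ with
$$
\theta=q^{\omega(\lambda)+p-\omega(\mu)}=q^{2p}\kappa^2 .
$$
So Lemma \ref{comm} gives $J-J'\check R^-=(1-\theta)J+\theta\,u\circ\ev$ on $M$. Apply $\Pi$ and use (\ref{r1}) and (\ref{r2}):
$$
\varepsilon_\lambda=\frac{(1-\theta)\,\varepsilon_\lambda}{1-\kappa t}+\theta\,\varepsilon_\mu,
\qquad\text{that is,}\qquad
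\varepsilon_\lambda=\frac{1-\kappa t}{1-q^{-2p}\kappa^{-1}t}\;\varepsilon_\mu .
$$
The point $x(\lambda)$ is obtained from $x(\mu)$ by multiplying its $j$-th coordinate $q^{p-1}\kappa$ by $q^2$. By (\ref{beta}), $\beta_t(x(\lambda))$ satisfies the same recurrence. Finally, $\beta_t(x(0))=1$.
\epf

We can now finish the proof. Since $u_\lambda[1]=\psi_\lambda$, we have $\ell_\lambda(\psi_\lambda f_0)=(\psi_\lambda,\psi_\lambda)_0$. By Proposition \ref{BA} iii), Lemma \ref{eps} and Proposition \ref{norm},
$$
C(t)\sum_kt^k\,\ell_\lambda(A_k(\psi_\lambda f_0))=(t)_\lambda\,(\psi_\lambda,u_\lambda)_t
=\beta_t(x(\lambda))\,(\psi_\lambda,\psi_\lambda)_0 .
$$
Thus $\sum_kt^k\chi_\lambda(A_k)=G(t;x(\lambda))$.
\epf

\section{Spectral properties of the $q$-Berezin transform}\label{s5}

We now return to numerical values of $t$ and apply the decomposition (\ref{dint}).

\subsection{The $q$-Unterberger--Upmeier formula}

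\begin{theorem}\label{main}
Consider any irreducible quantum Cartan domain, and let $t=q^{2\nu}$ with $\nu>p-1$. Then $B_t$ extends to a bounded, positive, invertible operator in $L^2$. Under the isomorphism (\ref{dint}) it is the multiplication by the function $\beta_t(x)$ of (\ref{beta}). Its spectrum is purely absolutely continuous and equals
$$
[\,\beta_t(-1,\dots,-1),\ \beta_t(1,\dots,1)\,].
$$
\end{theorem}

\pf For $|t|<q^{p-1}$ the series (\ref{G}) converges uniformly on $\mathbb T^r$. Since $\widehat{A_k}=G_k$, formula (\ref{dens}) gives
\begin{equation}\label{At}
(A(t)f,g)=\int G(t;x)\,\langle f,g\rangle\,dw_0,\qquad f,g\in\cD .
\end{equation}
So the distribution $A(t)f$ lies in $L^2$, and $A(t)$ is the multiplication by $G(t;x)$. For $0<t<q^{2p-2}$, Proposition \ref{BA} shows that $B_t$ is the multiplication by $C(t)G(t;x)=\beta_t(x)$.

This function is positive on the torus. For $0<c<1$ and $|x_j|=1$, the modulus $|(cx_j;q^2)_\infty|$ is smallest at $x_j=1$ and largest at $x_j=-1$. This gives the range of $\beta_t$. The spectrum is absolutely continuous because $dw_0$ is absolutely continuous and $\beta_t$ is real-analytic and non-constant.
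\epf

\subsection{Ranges of boundedness and positivity}

The renormalized transform $A(t)=B_t/C(t)$ is defined for all $t$, even when the weighted measure is infinite.

\begin{theorem}\label{range}
i) Let $t\in\mathbb C$. Then $A(t)$ extends to a bounded operator in $L^2$ if and only if $|t|<q^{p-1}$. In that case it is the multiplication by $G(t;x)$.

ii) Let $t\in\mathbb R$. Then $(A(t)f,f)\ge0$ for all $f\in\cD$ if and only if
\begin{equation}\label{wallach}
t\le q^{a(r-1)}\qquad\text{or}\qquad t\in\{1,q^a,\dots,q^{a(r-1)}\}.
\end{equation}
\end{theorem}

\pf Sufficiency in i) is (\ref{At}). For necessity, note that $\cP^k$ has a vector of weight $k\gamma_1$. Hence
$$
\|A(t)f_0\|^2=\sum_k|t|^{2k}\int1_k\ \ge\ \sum_k|t|^{2k}q^{-2k(p-1)},
$$
which is infinite for $|t|\ge q^{p-1}$.

To prove ii), choose a Fock-orthonormal basis of weight vectors $v_i\in\cP_{\lambda(i)}$. For $0<t<q^{2p-2}$, formula (\ref{form}) and Proposition \ref{norm} give
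$$
(A(t)f,f)=\sum_{i,j}q^{-2(\rho,\wt v_i)}\,(t)_{\lambda(i)}\,(t)_{\lambda(j)}\,
\big|\tr(v_j^*fv_i\,t^N\sk)\big|^2 .
$$
The sum is finite and both sides are polynomials in the real variable $t$. So the identity holds for all real $t$, and the form is non-negative if all $(t)_\lambda\ge0$. The converse follows from $(A(t)(\psi_\lambda f_0),\psi_\lambda f_0)=(t)_\lambda(\psi_\lambda,\psi_\lambda)_0$.

It remains to decide when all $(t)_\lambda$ are non-negative. If $t\le q^{a(r-1)}$, all their factors are. If $t=q^{a(j-1)}$, then $(t)_\lambda=0$ for $\lambda_j>0$, and $(t)_\lambda>0$ otherwise. For any other $t$, let $j$ be the least index with $t>q^{a(j-1)}$. Then $(t)_\lambda<0$ for the partition with $j$ parts equal to $1$.
\epf

For $t=q^{2\nu}$ with real $\nu$, condition (\ref{wallach}) says that $\nu\ge(r-1)a/2$ or $\nu\in\{0,a/2,\dots,(r-1)a/2\}$. This is the Wallach set.

\subsection{Power series expansion}

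Let $\Delta_1,\dots,\Delta_r\in\cE$ correspond to the elementary symmetric polynomials in the $x_j+x_j^{-1}$. They are commuting bounded self-adjoint operators, and $\cE=\mathbb C[\Delta_1,\dots,\Delta_r]$. Up to an affine change, $\Delta_1$ is the derivative of $B_t$ at $t=0$. This is how the $q$-Laplace--Beltrami operator is defined in \cite{SZ}. For $F\in\cA$ we write $F(\Delta)$ for the corresponding polynomial in $\Delta_1,\dots,\Delta_r$.

\begin{proposition}
For $0<t<q^{2p-2}$,
$$
B_t=C(t)\sum_{k=0}^\infty t^k\sum_{|\lambda|=k}d_\lambda\,\frac{Q_\lambda(\Delta;0)}{Q_\lambda(x(0);0)} .
$$
The series converges in the operator norm of $L^2$, and its radius of convergence is $q^{p-1}$.
\end{proposition}

\pf By (\ref{Ff}), the inner sum maps $f_0$ to $1_k$, so it equals $A_k$. Since $\|A_k\|=\max_{\mathbb T^r}|G_k|$, Cauchy's estimates show that the radius is at least $q^{p-1}$. By Theorem \ref{range} i) it is not larger.
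\epf

\section{An application: multivariable continuous dual $q$-Hahn polynomials}\label{s6}

The polynomials $Q_\lambda(x;t)$ with $t\ne0$ are multivariable continuous dual $q$-Hahn polynomials. We show that they arise from covariant symbols, as they do for the ball in \cite[Section 6]{SZ}. Let $0<t<q^{2p-2}$, and let $P_\lambda$ be the orthogonal projection of the Bergman space onto $\cP_\lambda$.

\begin{proposition}
The symbol $\sigma(P_\lambda)$ is a radial element of $L^2$, and
$$
\cF\sigma(P_\lambda)=d_\lambda\,G(t;x)\,\frac{Q_\lambda(x;t)}{Q_\lambda(x(0);t)} .
$$
Moreover,
$$
\int Q_\lambda(x;t)\,Q_\mu(x;t)\,dw_t=\delta_{\lambda\mu}\,\frac{Q_\lambda(x(0);t)^2}{d_\lambda}.
$$
\end{proposition}

\pf The operator $T_{f_\lambda}$ is a scalar on each $\cP_\mu$. Let $v\in\cP_\mu$ with $|\mu|\ge|\lambda|$. Only the constants contribute to the trace that defines $(f_\lambda v,v)_t$, and we get $(f_\lambda v,v)_t=\delta_{\lambda\mu}C(t)(v,v)_0$. Thus $T_{f_\lambda}$ equals $C(t)(t)_\lambda P_\lambda$ plus a combination of the $P_\mu$ with $|\mu|<|\lambda|$. Solving this triangular system, we find
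$$
g_\lambda\in(t)_\lambda^{-1}f_\lambda+\operatorname{span}\{f_\mu:|\mu|<|\lambda|\}
\qquad\text{with}\qquad T_{g_\lambda}=C(t)P_\lambda .
$$
Then $\sigma(P_\lambda)=A(t)g_\lambda$, so $\cF\sigma(P_\lambda)=G(t;x)\,\cF g_\lambda$. By (K1), (\ref{At}) and (\ref{form}),
$$
\int\cF g_\lambda\,\overline{\cF g_\mu}\,dw_t=(A(t)g_\lambda,g_\mu)=\tr(P_\mu P_\lambda\sk)=\delta_{\lambda\mu}d_\lambda .
$$
As in the proof of Proposition \ref{radial}, triangularity forces $\cF g_\lambda$ to be proportional to $Q_\lambda(x;t)$. The factor is found from $\cF g_\lambda(x(0))=\int g_\lambda=\Tr T_{g_\lambda}=d_\lambda$. Both formulas follow.
\epf

The orthogonality and the norms of Koornwinder polynomials are known (see \cite{Ko,R}). The proposition identifies these polynomials with covariant symbols.

\section{Conclusion}

The spectral formula, the expansion and the link with orthogonal polynomials found in \cite{SZ} thus hold on every irreducible quantum Cartan domain, as predicted there. The spectral formula needs no restriction to radial functions, and its range of validity is optimal.

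Two related questions are not treated here. The modules $H_x$ were constructed as quotients of $\cD$, and we have not identified them with a geometric realization of the principal series. Also, for $t\ge q^{p-1}$ in the set (\ref{wallach}), the form $(A(t)f,g)$ is non-negative but unbounded on $L^2$. Its values are determined by polynomial continuation of (\ref{At}), but we have not written down a spectral measure for it.

\end{document}
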